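\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\lop}{\circlearrowleft}
\newcommand{\eps}{\mathsf{I}}
\newcommand{\dif}{\overline{\mathsf{I}}}
\newcommand{\defeq}{\triangleq}
\newcommand{\rd}[1]{\langle #1\rangle}
\newcommand{\Eq}{\mathsf{E}}
\newcommand{\PWP}{\mathrm{PWP}_{\lop}}
\newcommand{\REL}{\mathsf{REL}}
\newcommand{\DREL}{\mathsf{DREL}_{\mathtt{test}}}
\newcommand{\DRELfin}{\mathsf{DREL}^{\mathrm{fin}}_{\mathtt{test}}}
\newcommand{\PiOne}{\Pi^0_1}
\newcommand{\proofcase}[1]{\smallskip\noindent\textsf{#1}\ \ }

\title{Undecidability of Deterministic Propositional While Programs
with Graph Loop:\\ A Short Proof Using Post's Correspondence Problem}
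\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nakamura's theorem that emptiness of deterministic
propositional while programs with graph loop is $\PiOne$-complete, on arbitrary
and on finite structures, already with two actions and one primitive test.
The proof translates an instance of Post's correspondence problem directly into
a program over this signature. It uses neither tilings nor hypothesis
elimination.

Moreover, the program contains a single while operator, and none of its graph
loops contains a while operator or another graph loop. The same program also
yields the undecidability of the positive calculus of relations with transitive
closure and difference.
\end{abstract}

\section{Introduction}\label{section:introduction}
\emph{Propositional while programs with graph loop} ($\PWP$, for short) are
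built from actions and tests by composition, if-then-else, while, and the
operator $t^{\lop}$, which succeeds when running $t$ leads back to the starting
point. A program is \emph{empty} on a class of structures if it has no
successful run in any of them. Without $\_^{\lop}$, emptiness is
\emph{decidable}, and so is equivalence \cite{HR83,GKAT}.

Nakamura \cite{Nak24,Nak25} proved that with $\_^{\lop}$, emptiness is
\emph{undecidable} when actions denote partial functions. More precisely, it is
$\PiOne$-complete on arbitrary and on finite structures
\cite[Theorem~6.2]{Nak25}, and two actions and one primitive test suffice
\cite[Corollary~7.5]{Nak25}.\footnote{Statement numbers for \cite{Nak25} refer
to its revised version.}

\subsection*{Contributions}
We reprove both statements by one reduction from Post's correspondence problem
(PCP, for short); see Theorem~\ref{thm:main}. Our program walks once along a
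list of indices. Each list element has two pointers, one for each side of the
PCP instance. At each step, the program checks that the word behind each pointer
has grown by the factor that the current index prescribes. At the end, it checks
that the two pointers coincide. Every check is an equality of two paths, which
we express by two graph loops (Lemma~\ref{lem:equality}).

The reduction also answers the question in \cite[Section~10]{Nak25} about
restricting the nesting of graph loops and stars: one while operator suffices,
and no graph loop needs to contain either operator.

\subsection*{Differences from the Original Proof}
The proof in \cite{Nak25} has three main ingredients. We avoid them as follows.
\begin{enumerate}
\item It starts from the periodic domino problem, whose undecidability
\cite{Berger66,GK72} involves the construction of aperiodic tile sets.
The only result that our proof of Theorem~\ref{thm:main} imports is the textbook
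$\Sigma^0_1$-completeness of PCP.
\item It describes a tiled torus by hypotheses on all vertices and then
eliminates them. This takes a graph language semantics, a translation of terms,
and a proof that one run covers the whole torus \cite[Sections~2--6]{Nak25}.
We need no information about the global shape of the structure, because
composing the equalities checked along a run already gives a solution.
\item It uses four actions and unboundedly many primitive tests, and lowers
these numbers by two further reductions \cite[Section~7.1]{Nak25}.
Our program has two actions and one primitive test from the start.
\end{enumerate}

\subsection*{Related Work}
\paragraph*{Squares from loops}
Goldblatt and Jackson \cite[Section~4]{GJ12} force the squares of a grid by
asserting that certain paths of length two and four are closed.
Nakamura \cite{Nak24,Nak25} places such assertions along a run, so that no modal
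operator is needed. Lemma~\ref{lem:equality} is a variant of this device, in
which only the pointers have to be reversible. Replacing actions by words of
length two, as we do for the pointers, is also done in \cite[Lemma~7.4]{Nak25}.

\paragraph*{Path equalities and PCP}
Equalities between paths of partial functions are a known source of
undecidability, for instance in feature logic \cite{BBNNS93}. Mathur,
Madhusudan, and Viswanathan \cite[Appendix~B.1]{MMV20} encode PCP by a while
program in which the structure supplies the next index. We follow the same
scheme. Their programs have several variables, whereas a $\PWP$ term has only
its current vertex, so we keep the two growing words in the structure.

\subsection*{Organization}
Section~\ref{section:preliminaries} fixes the notation.
Section~\ref{section:encoding} shows how to read words and to test equalities.
Section~\ref{section:while} contains the reduction and the main theorem.
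Section~\ref{section:difference} applies the reduction to the calculus of
relations, and Section~\ref{section:conclusion} closes with a question.

\section{Preliminaries}\label{section:preliminaries}
We let $[l,m] \defeq \{l,\dots,m\}$. A \emph{letter} is a positive integer, and
a \emph{word} is a finite sequence of letters.

\subsection{Deterministic Propositional While Programs with Loop}
\subsubsection{Syntax}
We use the notation of \cite{Nak25}. \emph{Tests} $\beta$ are built from $\eps$,
$0$, primitive tests $p$, and their complements $\tilde p$ by composition and
sum. The complement $\tilde\beta$ is given by De Morgan's laws, and the pair
$p,\tilde p$ counts as one primitive test. With $a$ ranging over actions,
\emph{$\PWP$ terms} (or \emph{programs}) are given by
\[ t,s \;::=\; \beta \mid a \mid ts \mid t +_{\beta} s \mid t^{*_{\beta}}
   \mid t^{\lop}, \]
where $t +_{\beta} s \defeq \beta t + \tilde\beta s$ is if-then-else,
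$t^{*_{\beta}} \defeq (\beta t)^{*}\tilde\beta$ is while, and
$t^{\lop} \defeq t \cap \eps$ is the graph loop.

\subsubsection{Semantics}
A \emph{(deterministic) structure} consists of a non-empty set $X$ of vertices,
a partial function on $X$ for each action, and a subset of $X$ for each
primitive test $p$. The terms $p$ and $\tilde p$ denote the identity relations
on this subset and on its complement. The symbols $\eps$, $0$, $+$, $\cap$,
$\_^{*}$ denote identity, the empty relation, union, intersection, and reflexive
transitive closure, and juxtaposition is composition from left to right.
We write $\DREL$ for the class of all structures and $\DRELfin$ for the finite
ones. The \emph{emptiness problem} on a class asks whether a given program
denotes the empty relation in every member of the class.

Every program denotes a partial function, since $\beta$ and $\tilde\beta$ never
hold together. We write $x \cdot t$ for its value at $x$, and say that $t$
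\emph{succeeds} at $x$ if this value is defined. An equation between such values
always asserts that both sides are defined. Thus $t^{\lop}$ succeeds at $x$ iff
$x \cdot t = x$, and then $x \cdot t^{\lop} = x$.

\subsection{Post's Correspondence Problem}
A \emph{PCP instance} $h$ consists of an integer $m \ge 1$ and non-empty words
$h_1(i)$ and $h_2(i)$ for $i \in [1,m]$. We extend $h_1$ and $h_2$ to words
over $[1,m]$ by concatenation. A \emph{solution} is a non-empty word $w$ over
$[1,m]$ with $h_1(w) = h_2(w)$.

\begin{prop}[{\cite{Post46}; see \cite[Sections 5.2 and 5.3]{Sipser}}]
\label{prop:PCP}
The set of PCP instances that have a solution is $\Sigma^0_1$-complete under
many-one reductions.
\end{prop}

\section{Encoding of Words and Equalities}\label{section:encoding}
Fix two actions $a,b$ and one primitive test $p$. A vertex is \emph{marked} if
$p$ holds at it. The lemmas of this section hold in every structure.

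\subsection{Reading Words}
We write letters in unary along $a$-paths. For a letter $i$ and a word
$i_1 \cdots i_n$, let
\[ \rd{i} \defeq (pa)^{i}\,\tilde p\, a, \qquad
   \rd{i_1 \cdots i_n} \defeq \rd{i_1} \cdots \rd{i_n}
   \quad (\text{$\eps$ if $n = 0$}). \]
A vertex \emph{spells} the word $u$ if $\rd{u}\tilde p$ succeeds at it.

\begin{lem}\label{lem:reading}
\begin{enumerate}
\item[\textup{(1)}] At each vertex, $\rd{i}$ succeeds for at most one letter $i$.
\item[\textup{(2)}] Each vertex spells at most one word.
\end{enumerate}
\end{lem}
\begin{proof}
\proofcase{For (1)}
If $\rd{i}$ succeeds at $x$, then $i$ is the least number such that
$x \cdot a^{i}$ is unmarked.

\proofcase{For (2)}
Let $x$ spell $u$ and $v$. We use induction on the length of $u$. If $x$ is
unmarked, both words are empty. If $x$ is marked, both are non-empty, and by (1)
they begin with the same letter $i$. Then $x \cdot \rd{i}$ spells both
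remainders, which are therefore equal.
\end{proof}

A program can branch on the letter that it reads. For programs $t_1,\dots,t_m$,
define
\[ S() \defeq 0, \qquad
   S(t_1,\dots,t_m) \defeq p\,a\,\bigl(S(t_2,\dots,t_m) +_{p} a\,t_1\bigr). \]
Since $pa\tilde pa = \rd{1}$ and $pap\rd{i-1} = \rd{i}$ for $i \ge 2$, induction
on $m$ shows that $S(t_1,\dots,t_m)$ denotes the same relation as
$\sum_{i=1}^{m} \rd{i}\,t_i$. From now on, we write this sum for this program.

\subsection{Testing Equalities Using Loops}
Our two \emph{pointers} are $\ell_1 \defeq ba$ and $\ell_2 \defeq bb$.
For $j \in \{1,2\}$ and a program $t$, let
\[ \Eq_j(t) \;\defeq\; (\ell_j\ell_j)^{\lop}\;\ell_j\;(\ell_j t)^{\lop}\;\ell_j. \]

\begin{lem}\label{lem:equality}
$\Eq_j(t)$ succeeds at $x$ iff $x \cdot \ell_j\ell_j = x$ and
$x \cdot t = x \cdot \ell_j$. In that case, $x \cdot \Eq_j(t) = x$.
\end{lem}
\begin{proof}
The first loop succeeds iff $y \defeq x \cdot \ell_j$ is defined and
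$y \cdot \ell_j = x$. Given this, the second loop is evaluated at $y$. It
succeeds iff $y \cdot \ell_j t = y$, that is, iff $x \cdot t = y$.
The last $\ell_j$ leads from $y$ back to $x$.
\end{proof}

\section{Undecidability of Deterministic Propositional While Programs with Loop}
\label{section:while}
For a PCP instance $h$, let
\[ r \defeq \sum_{i=1}^{m} \rd{i}, \qquad
   s_j \defeq \sum_{i=1}^{m} \rd{i}\,\ell_j\,\rd{h_j(i)} \quad (j = 1,2), \]
and define the program
\[ \boxed{\; T_h \;\defeq\; p\;\,\Eq_1(\ell_2\tilde p)\;\,
   \bigl(\Eq_1(s_1)\,\Eq_2(s_2)\,r\bigr)^{*_{p}}\;\,\Eq_1(\ell_2). \;} \]
Figure~\ref{figure:ladder} shows what a run of $T_h$ checks.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, font=\small, x=3.1cm, y=1.45cm]
  \foreach \k in {0,1,2,3}{
    \node (x\k) at (\k,0) {$x_{\k}$};
    \node (u\k) at (\k,1) {$x_{\k}\cdot\ell_1$};
    \node (v\k) at (\k,-1) {$x_{\k}\cdot\ell_2$};
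    \draw[<->] (x\k) -- node[right] {$\ell_1$} (u\k);
    \draw[<->] (x\k) -- node[right] {$\ell_2$} (v\k);
  }
  \foreach \q/\k in {0/1,1/2,2/3}{
    \draw[->] (x\q) -- node[above] {$\rd{i_{\k}}$} (x\k);
    \draw[->] (u\k) -- node[above] {$\rd{h_1(i_{\k})}$} (u\q);
    \draw[->] (v\k) -- node[below] {$\rd{h_2(i_{\k})}$} (v\q);
  }
  \draw[double] (u0.west) to[bend right=35] (v0.west);
  \draw[double] (u3.east) to[bend left=35] (v3.east);
\end{tikzpicture}
\caption{A successful run of $T_h$ with three iterations. Each iteration checks
one upper and one lower square. Double lines are equalities, and the vertex
$x_0\cdot\ell_1 = x_0\cdot\ell_2$ is unmarked. Other vertices may coincide as
well.}
\label{figure:ladder}
\end{figure}

\begin{lem}\label{lem:reduction}
The following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $T_h$ succeeds at some vertex of some structure;
\item[\textup{(2)}] $h$ has a solution;
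\item[\textup{(3)}] $T_h$ succeeds at some vertex of some finite structure.
\end{enumerate}
\end{lem}
\begin{proof}
\proofcase{(1)$\Rightarrow$(2)}
Let $T_h$ succeed at $x_0$. Then $x_0$ is marked, and the programs $\Eq_j(\_)$
do not change the current vertex, so the while operator performs $n \ge 1$
iterations. Let $x_k$ be the vertex reached after $k$ of them. By the form of
$r$, we have $x_k = x_{k-1} \cdot \rd{i_k}$ for some $i_k \in [1,m]$.
By Lemma~\ref{lem:reading}(1), only the $i_k$-th summand of $s_j$ can succeed at
$x_{k-1}$. Hence Lemma~\ref{lem:equality}, applied to $\Eq_j(s_j)$ at $x_{k-1}$,
gives
\begin{equation}\label{equation:square}
  (x_k \cdot \ell_j) \cdot \rd{h_j(i_k)} \;=\; x_{k-1} \cdot \ell_j
  \qquad (k \in [1,n],\ j \in \{1,2\}). \tag{square}
\end{equation}
Let $w \defeq i_n \cdots i_1$. Composing these equations for $k = n,\dots,1$
yields
\[ (x_n \cdot \ell_j) \cdot \rd{h_j(w)} \;=\; x_0 \cdot \ell_j
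   \qquad (j \in \{1,2\}). \]
By $\Eq_1(\ell_2\tilde p)$ at $x_0$, the vertex
$x_0 \cdot \ell_1 = x_0 \cdot \ell_2$ is unmarked, so $x_n \cdot \ell_j$ spells
$h_j(w)$. By $\Eq_1(\ell_2)$ at $x_n$, we have
$x_n \cdot \ell_1 = x_n \cdot \ell_2$. Thus $h_1(w) = h_2(w)$ by
Lemma~\ref{lem:reading}(2).

\proofcase{(2)$\Rightarrow$(3)}
Write a solution as $w = i_n \cdots i_1$. For a word $u$, the term
$\rd{u}\tilde p$ has the form $q_0 a q_1 \cdots a q_d$ with
$q_0,\dots,q_d \in \{p,\tilde p\}$. The \emph{path of $u$} is the $a$-path on
distinct vertices $z_0,\dots,z_d$ in which $z_c$ is marked iff $q_c = p$.
Let $Z$ be the disjoint union of the path of $i_1 \cdots i_n$, with first vertex
$x$, and the path of $h_1(w) = h_2(w)$, with first vertex $y$.
For $k \in [0,n]$ and $j \in \{1,2\}$, put
\[ x_k \defeq x \cdot \rd{i_1 \cdots i_k}, \qquad
   y_{j,k} \defeq y \cdot \rd{h_j(i_n \cdots i_{k+1})}. \]
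For each $j$, the vertices $x_0,\dots,x_n,y_{j,0},\dots,y_{j,n}$ are distinct,
because the words $h_j(i)$ are non-empty. So there is an involution $\pi_j$ of
$Z$ that swaps $x_k$ with $y_{j,k}$ for every $k$ and fixes all other vertices.
For each $z \in Z$, add a new unmarked vertex $z'$ and set
\[ z \cdot b \defeq z', \qquad z' \cdot a \defeq \pi_1(z), \qquad
   z' \cdot b \defeq \pi_2(z). \]
This is a finite deterministic structure in which $\ell_j$ acts on $Z$ as
$\pi_j$. In particular, $x_k \cdot \ell_j = y_{j,k}$ and
$x_k \cdot \ell_j\ell_j = x_k$.

We run $T_h$ from $x_0$, using Lemma~\ref{lem:equality} for each check.
The vertices $x_0,\dots,x_{n-1}$ are marked and $x_n$ is not.
The check $\Eq_1(\ell_2\tilde p)$ succeeds at $x_0$, as $y_{1,0} = y_{2,0}$ is
the last vertex of the second path, which is unmarked.
For $k \in [1,n]$, we have $y_{j,k} \cdot \rd{h_j(i_k)} = y_{j,k-1}$, which is
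\eqref{equation:square}. So $\Eq_1(s_1)$ and $\Eq_2(s_2)$ succeed at $x_{k-1}$,
and $r$ then moves to $x_k$. The while operator therefore stops at $x_n$, where
$\Eq_1(\ell_2)$ succeeds because $y_{1,n} = y = y_{2,n}$.

\proofcase{(3)$\Rightarrow$(1)}
Trivial.
\end{proof}

\begin{thm}\label{thm:main}
On each of $\DREL$ and $\DRELfin$, the emptiness problem of $\PWP$ terms is
$\PiOne$-complete. This remains true for terms with two actions, one primitive
test, and one occurrence of the while operator, in which no graph loop contains
a while operator or another graph loop.
\end{thm}
\begin{proof}
\proofcase{(In $\PiOne$)}
Restricting all relations of a structure to a non-empty set of vertices gives
again a structure. If $x \cdot t = y$, then there is a finite set
$Y \supseteq \{x,y\}$ such that $x \cdot t = y$ holds in the restriction to every
superset of $Y$. This follows by induction on $t$: take $\{x,y\}$ for an action
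or a test, and otherwise add to $\{x,y\}$ the sets obtained for the finitely
many runs of immediate subprograms that make up the run. So the two emptiness
problems coincide. Non-emptiness is recursively enumerable, by evaluating $t$ on
all finite structures for the symbols occurring in $t$.

\proofcase{(Hardness)}
The program $T_h$ is computable from $h$ and has the stated form.
By Lemma~\ref{lem:reduction}, it is empty on either class iff $h$ has no
solution. Now apply Proposition~\ref{prop:PCP}.
\end{proof}

\section{Undecidability of PCoR* with Difference}\label{section:difference}
We finally recover the main application of the theorem, which concerns the
positive calculus of relations with transitive closure (PCoR*) and the
difference constant $\dif$. In this section, variables denote \emph{arbitrary}
binary relations on a non-empty set $X$, and $\dif$ denotes
$\{(x,y) \in X^2 \mid x \ne y\}$. We write $\REL \models t \le s$ if $t$ is
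included in $s$ under every such interpretation. As in
\cite[Sections~4.1 and~8]{Nak25}, following Tarski \cite{Tarski41}, we let the
right-hand side detect the unwanted interpretations.

\begin{cor}[{\cite[Corollary~8.2]{Nak25}}]\label{cor:difference}
Deciding $\REL \models t \le s$ is $\PiOne$-complete, where $t$ is built from
variables by composition, $+$, $\_^{*}$, and $\_^{\lop}$, and $s$ is built from
variables and $\dif$ by composition, $+$, and $\_^{\lop}$.
\end{cor}
\begin{proof}
\proofcase{(In $\PiOne$)}
The whole equational theory of PCoR* with $\dif$ is in $\PiOne$
\cite[Lemma~22]{Nak23}.

\proofcase{(Hardness)}
Regard $T_h$, with $r$, $s_1$, and $s_2$ written as sums, as a term in the four
variables $a,b,p,\tilde p$. Let $a',b'$ be new variables. Obtain $t$ from $T_h$
by substituting $(aa')^{\lop}a$, $(bb')^{\lop}b$, $p^{\lop}$, $\tilde p^{\lop}$
for $a$, $b$, $p$, $\tilde p$, respectively. Put
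\[ e \defeq (a'a\dif)^{\lop} + (b'b\dif)^{\lop} + p^{\lop}\tilde p^{\lop},
   \qquad s \defeq e + \dif e + e\dif + \dif e\dif. \]
The term $s$ denotes $\emptyset$ if $e$ does, and $X^2$ otherwise. Hence
$\REL \not\models t \le s$ iff some interpretation makes $t$ non-empty and $e$
empty. By Lemma~\ref{lem:reduction}, it suffices to show that this holds iff
$T_h$ succeeds in some structure.

\proofcase{($\Leftarrow$)}
In such a structure, let $a'$ and $b'$ be the converses of $a$ and $b$.
Then $e$ is empty, and $t$ denotes the same relation as $T_h$.

\proofcase{($\Rightarrow$)}
As $e$ is empty, $a'a \subseteq \eps$. Suppose that $(x,x) \in aa'$, and fix $z$
with $(z,x) \in a'$. Every $a$-successor $y$ of $x$ satisfies $(z,y) \in a'a$,
so $y = z$. Thus $(aa')^{\lop}a$ is a partial function, and so is
$(bb')^{\lop}b$. Take these as the two actions of a structure, and mark the
vertices $x$ with $(x,x) \in p$. As $p^{\lop}\tilde p^{\lop}$ is empty,
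$\tilde p^{\lop}$ holds only at unmarked vertices. All operators in $T_h$ are
monotone, so the value of $T_h$ in this structure includes the non-empty value
of $t$.
\end{proof}

\section{Conclusion and Future Directions}\label{section:conclusion}
We have derived the $\PiOne$-completeness of emptiness for deterministic $\PWP$
terms from one explicit program (Theorem~\ref{thm:main}). None of the
bounds in the theorem can be lowered: emptiness is decidable with at most one
action or with no primitive test \cite[Corollary~7.9]{Nak25}, and also without
the while operator or without graph loops
\cite[Proposition~2.3 and Table~1]{Nak25}.

The program $T_h$ has eight occurrences of the graph loop operator, independently
of $h$. We have not determined the least number of occurrences for which
emptiness is undecidable.

\begin{thebibliography}{99}

\bibitem{BBNNS93}
F.~Baader, H.-J.~B\"urckert, B.~Nebel, W.~Nutt, and G.~Smolka.
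On the expressivity of feature logics with negation, functional uncertainty, and
sort equations.
\emph{Journal of Logic, Language and Information} 2:1--18, 1993.

\bibitem{Berger66}
R.~Berger.
The undecidability of the domino problem.
\emph{Memoirs of the American Mathematical Society} 66, 1966.

\bibitem{GJ12}
R.~Goldblatt and M.~Jackson.
Well-structured program equivalence is highly undecidable.
\emph{ACM Transactions on Computational Logic} 13(3), 2012. arXiv:1103.1433.

\bibitem{GK72}
Yu.~Gurevich and I.~Koryakov.
Remarks on Berger's paper on the domino problem.
\emph{Siberian Mathematical Journal} 13:319--321, 1972.

\bibitem{HR83}
J.~Y.~Halpern and J.~H.~Reif.
The propositional dynamic logic of deterministic, well-structured programs.
\emph{Theoretical Computer Science} 27:127--165, 1983.

\bibitem{MMV20}
U.~Mathur, P.~Madhusudan, and M.~Viswanathan.
What's decidable about program verification modulo axioms?
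In \emph{TACAS}, 2020. Full version: arXiv:1910.10889.

\bibitem{Nak23}
Y.~Nakamura.
Existential calculi of relations with transitive closure: Complexity and edge
saturations.
In \emph{LICS}, 2023. arXiv:2304.12079.

\bibitem{Nak24}
Y.~Nakamura.
Undecidability of the positive calculus of relations with transitive closure and
difference: Hypothesis elimination using graph loops.
In \emph{RAMiCS}, LNCS 14787, pages 207--224. Springer, 2024.

\bibitem{Nak25}
Y.~Nakamura.
Undecidability of the emptiness problem of deterministic propositional while
programs with graph loop: Hypothesis elimination using loops.
arXiv:2504.20415, 2025.

\bibitem{Post46}
E.~L.~Post.
A variant of a recursively unsolvable problem.
\emph{Bulletin of the American Mathematical Society} 52:264--268, 1946.

\bibitem{Sipser}
M.~Sipser.
\emph{Introduction to the Theory of Computation}, third edition.
Cengage Learning, 2013.

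\bibitem{GKAT}
S.~Smolka, N.~Foster, J.~Hsu, T.~Kapp\'e, D.~Kozen, and A.~Silva.
Guarded Kleene algebra with tests: Verification of uninterpreted programs in
nearly linear time.
\emph{Proceedings of the ACM on Programming Languages} 4(POPL), 2020.

\bibitem{Tarski41}
A.~Tarski.
On the calculus of relations.
\emph{The Journal of Symbolic Logic} 6(3):73--89, 1941.

\end{thebibliography}
\end{document}
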